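\documentclass[10pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\newcommand{\jz}{\langle z\rangle}
\DeclareMathOperator{\re}{Re}

\title[Negatively curved planes with Moebius equivalent boundaries]{Non-isometric negatively curved planes with Moebius equivalent boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moebius rigidity asks whether the cross-ratio at infinity determines a geodesically complete space of non-positive curvature. We show that it fails for Riemannian surfaces of strictly negative curvature. For every $\alpha\in(0,\pi)$ we construct a family of pairwise non-isometric, complete, negatively curved metrics on the plane, of total curvature $-\alpha$, whose geodesic flows are smoothly conjugate and whose boundaries are Moebius equivalent. The boundary maps do not even extend to rough isometries. This answers a question of Incerti-Medici.

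\medskip

Gluing sectors of these planes gives proper, geodesically complete CAT(0) counterexamples which satisfy his visibility conditions, and in which all but an arbitrarily small proportion of pairs of boundary points are joined by geodesics. We deduce that a Hadamard surface is not determined by its injective hull. The examples are not Gromov hyperbolic, and the problem for CAT($-1$) spaces is not settled here.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The boundary at infinity of a non-positively curved space carries a cross-ratio, which is built from the Gromov product. Maps preserving it are called \emph{Moebius}, and isometries induce such maps. The Moebius rigidity problem asks for the converse: is every Moebius homeomorphism between boundaries of proper, geodesically complete spaces induced by an isometry?

\medskip

For CAT($-1$) spaces, a positive answer would imply the marked length spectrum conjecture of Burns and Katok \cite{BK85}; see \cite{Bis15}. The answer is positive for trees and for rank one symmetric spaces \cite{Bis15,Bou96}, and for equivariant maps between universal covers of closed negatively curved surfaces \cite{Cro90,Ota90}. The preprint \cite{Bis19} states it for all surfaces of pinched negative curvature. For arbitrary proper, geodesically complete CAT($-1$) spaces, Biswas \cite{Bis15} proved that a Moebius homeomorphism extends to a $(1,\log 2)$-quasi-isometry.

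\medskip

Biswas later showed that the cross-ratio determines the injective hull of such a space \cite{Bis24}. Biswas and Pal Choudhury \cite{BP25} proved that the hull depends continuously on the boundary, and that the boundary of a CAT($-1$) space depends continuously on the space. What these results leave open is whether the boundary, or the hull, determines the space itself.

\medskip

The cross-ratio needs only the CAT(0) condition. Incerti-Medici \cite{IM20} developed it in this generality, and asked whether a Moebius homeomorphism between boundaries of geodesically complete CAT(0) spaces extends to an isometry. For Hadamard manifolds satisfying two visibility conditions he constructed a continuous extension, which is a rough isometry in the cocompact equivariant case. Flat spaces have exotic Moebius self-maps for the trivial reason that their cross-ratio carries no information. The question with content is therefore whether two \emph{different} spaces without flat pieces can have the same boundary. We show that they can.

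\begin{theorem}\label{planes}
Let $0<\alpha<\pi$. There is a smooth family $g_t$, $0\le t\le T$, of complete Riemannian metrics on the plane, with bounded, strictly negative curvature and total curvature $-\alpha$, such that the surfaces $X_t=(\R^2,g_t)$ are pairwise non-isometric and the following hold.
\begin{enumerate}
\item There are diffeomorphisms $\phi_t\colon SX_0\to SX_t$ of the unit tangent bundles which preserve the contact forms, commute with $v\mapsto -v$, and conjugate the geodesic flows.
\item Each $\phi_t$ induces a Moebius homeomorphism $f_t\colon\partial X_0\to\partial X_t$. Both $f_t$ and $f_t^{-1}$ preserve pairs of points joined by geodesics.
\item For $t>0$, the map $f_t$ does not extend to a $(1,C)$-quasi-isometry, for any $C$.
\end{enumerate}
\end{theorem}

In these planes only roughly opposite boundary points are joined by geodesics. The next theorem shows that this scarcity is not the cause of the flexibility. Call a pair of boundary points \emph{visible} if it is joined by a geodesic.

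\begin{theorem}\label{buildings}
Let $k\ge2$ and $\epsilon>0$. There are pairwise non-isometric, proper, geodesically complete, two-dimensional CAT(0) spaces $\XX_t$, $0\le t\le T$, and Moebius homeomorphisms $\partial\XX_0\to\partial\XX_t$, such that:
\begin{enumerate}
\item no $\XX_t$ contains a flat half-plane, and any $k$ points of $\partial\XX_t$ are visible from a common boundary point;
\item with respect to normalized Tits length on $\partial\XX_t$, the visible pairs have measure greater than $1-\epsilon$;
\item for $t>0$, the Moebius homeomorphism does not extend to a $(1,C)$-quasi-isometry, for any $C$.
\end{enumerate}
\end{theorem}

For $k=4$, property (1) gives both visibility conditions of \cite{IM20}: the boundary satisfies $4$-visibility, and each of its points lies in a rank one hinge. The two theorems have the following consequence.

\begin{coro}\label{hulls}
The surfaces $X_t$ have isometric injective hulls, and so do the spaces $\XX_t$. In particular, a Hadamard surface of strictly negative curvature is not determined by its injective hull.
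\end{coro}

The metrics have the form $g_t=4V(t,z)|dz|^2$, where $V$ solves the dispersionless Veselov--Novikov equation
\begin{equation}\label{dVN}
\partial_tV=2\re\,(Vu)_z,\qquad u_{\bar z}=V_z .
\end{equation}
This equation, and its origin as the compatibility condition of two Hamilton--Jacobi equations, are known \cite{Kri88,KM04,BKM04}. Lemma \ref{hamiltonian} is the geometric form of that fact. Taimanov \cite{Tai16} relates the stationary equation to cubic integrals of geodesic flows. For constant $V$ the resulting conjugacies move each straight line parallel to itself, a classical phenomenon (compare \cite{CK94}).

The point of this article is that \eqref{dVN} can be solved with growing initial data while keeping the curvature negative, and that the conjugacy is then Moebius. If $V\sim|z|^{2a}$, the total curvature is $-2\pi a$, and the conjugacy moves a vector at distance $r$ from the origin by at most a multiple of $r^{3a/(1+a)}$. This is sublinear exactly when $2\pi a<\pi$, and sublinear displacement suffices to preserve the cross-ratio.

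\medskip

Finally, we note the limits of the result. The curvature of $g_t$ tends to zero at infinity, and pairs of boundary points at Tits distance less than $\pi$ have infinite Gromov product. So the examples are neither Gromov hyperbolic nor Gromov product spaces in the sense of \cite{Bis24}. They do not decide the CAT($-1$) problem or the Burns--Katok conjecture. They do show that a proof of Moebius rigidity must use more than the sign of the curvature. There is no conflict with the injectivity theorems for the X-ray transform in \cite{LRS18,GLT19}, because the variation of $g_t$ decays too slowly to be integrable along geodesics.

\section{Preliminaries and definitions}

\subsection{Gromov products and Moebius maps}\label{gromov}

We refer to \cite[II.8, II.9]{BH99} and \cite[Section 2]{IM20}. Let $X$ be a proper, geodesically complete CAT(0) space with base point $o$. For $\xi\in\partial X$, let $b_\xi$ be the Busemann function with $b_\xi(o)=0$. Thus $d(x,y_n)-d(o,y_n)\to b_\xi(x)$ whenever $y_n\to\xi$. The function $b_\xi(x)$ is jointly continuous, and it is convex and $1$-Lipschitz in $x$.

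If $\gamma_\xi,\gamma_\eta$ are the rays from $x$ to $\xi,\eta$, put
\[
(\xi|\eta)_x=\lim_{s\to\infty}\Big(s-\tfrac12d(\gamma_\xi(s),\gamma_\eta(s))\Big)\in[0,\infty],\qquad \rho_x(\xi,\eta)=e^{-(\xi|\eta)_x}.
\]
The limit is increasing, so the Gromov product is lower semicontinuous in $(\xi,\eta)$. The base change formula $2(\xi|\eta)_x=2(\xi|\eta)_o+b_\xi(x)+b_\eta(x)$ gives
\begin{equation}\label{base}
b_\xi(x)+b_\eta(x)\ge-2(\xi|\eta)_o,\quad\text{with equality if $x$ lies on a geodesic from $\eta$ to $\xi$.}
\end{equation}
The cross-ratio is $\rho_o(\xi,\eta)\rho_o(\xi',\eta')/\rho_o(\xi,\eta')\rho_o(\xi',\eta)$, whenever this is not of the form $0/0$. We use a strong notion of Moebius map. The base point of the second space is also denoted by $o$.

\begin{definition}
A homeomorphism $f\colon\partial X\to\partial Y$ is Moebius if there is a continuous function $\tau$ on $\partial X$ such that
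\begin{equation}\label{moebius}
\rho_o(f\xi,f\eta)^2=e^{\tau(\xi)+\tau(\eta)}\rho_o(\xi,\eta)^2\qquad\text{for all }\xi,\eta\in\partial X.
\end{equation}
\end{definition}

Such a map preserves every cross-ratio that is defined, so it is Moebius in the sense of \cite{IM20}. For CAT($-1$) spaces the definition is equivalent to the usual one, by the geometric mean value theorem of \cite{Bis15}.

Given $f$ and $\tau$, we map both spaces to $C(\partial X)$, with the supremum norm, by
\begin{equation}\label{iota}
\iota x(\xi)=b_\xi(x)\quad(x\in X),\qquad \iota y(\xi)=b_{f\xi}(y)-\tau(\xi)\quad(y\in Y).
\end{equation}
Both maps are isometric embeddings, by geodesic completeness. We say that $F\colon X\to Y$ \emph{extends} $f$ if $F(\gamma(s))\to f(\gamma(\infty))$ for every geodesic ray $\gamma$.

\begin{lemma}\label{rough}
If a $(1,C)$-quasi-isometry $F$ extends $f$, then $\sup_x\|\iota x-\iota Fx\|<\infty$.
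\end{lemma}

\begin{proof}
Compare $d(Fx,F\gamma_\xi(s))-d(Fo,F\gamma_\xi(s))$ with $d(x,\gamma_\xi(s))-d(o,\gamma_\xi(s))$ and let $s\to\infty$. This gives $|b_{f\xi}(Fx)-b_{f\xi}(Fo)-b_\xi(x)|\le2C$. Hence $\|\iota x-\iota Fx\|\le2C+d(o,Fo)+\|\tau\|$.
\end{proof}

\subsection{Injective hulls}

The injective hull $E(X)$ is the set of functions $h\colon X\to\R$ satisfying $h(x)=\sup_{x'}(d(x,x')-h(x'))$ for all $x$, with the supremum metric. It contains $X$ through $x\mapsto d(x,\cdot)$. It is injective, and no proper injective subspace contains $X$. These two properties characterize it up to isometry \cite{Lan13}. Consequently, if $X\subset M\subset E(X)$, then $E(M)$ is isometric to $E(X)$.

\subsection{Symbols and weighted Sobolev spaces}\label{spaces}

Write $z=x_1+ix_2$ and $\jz=(1+|z|^2)^{1/2}$. Let $S^\mu$ be the space of smooth functions with $|\partial^\beta h|\le C_\beta\jz^{\mu-|\beta|}$ for all $\beta$. Let $\HH^s$ be the Hilbert space with norm
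\[
\|v\|_s^2=\sum_{|\beta|\le s}\|\jz^{|\beta|}\partial^\beta v\|_{L^2}^2 ,
\]
and put $\HH^\infty=\bigcap_s\HH^s$. Compactly supported smooth functions are dense in $\HH^s$. Sobolev's inequality on the disc of radius $\jz/2$ about $z$ gives
\begin{equation}\label{sobolev}
\jz|v(z)|\le C\|v\|_2 .
\end{equation}
Thus $S^\mu\subset\HH^\infty\subset S^{-1}$ for $\mu<-1$.

Let $\Gamma$ stand for any of the vector fields
\[
\partial_1,\quad\partial_2,\quad D=x_1\partial_1+x_2\partial_2,\quad R=x_1\partial_2-x_2\partial_1 .
\]
Each $\jz^2\partial_j$ is a combination of these with coefficients in $S^1$. So $\|v\|_s$ is equivalent to $\sum_{|I|\le s}\|\Gamma^Iv\|_{L^2}$.

The Beurling transform $B$ is the Fourier multiplier $\bar\zeta/\zeta$. For $v\in L^2$, the function $Bv$ is the unique $L^2$ solution of $(Bv)_{\bar z}=v_z$. The operator $B$ commutes with $\partial_1,\partial_2,D$, and $[R,B]$ is a constant multiple of $B$. Hence $B$ and its complex conjugate $\bar B$ are bounded on every $\HH^s$.

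Let $\omega=e^{2\pi i/3}$, and let $G$ be the dihedral group generated by $z\mapsto\omega z$ and $z\mapsto\bar z$. We call a pair $(V,u)$ \emph{symmetric} if $V$ is real and $G$-invariant, $u(\omega z)=\omega u(z)$, and $u(\bar z)=\overline{u(z)}$. In that case $\re(Vu)_z$ is $G$-invariant. If $V$ is real and $G$-invariant, then averaging a solution of $u_{\bar z}=V_z$ over $G$, as a vector field, gives a symmetric solution. In particular $(v,Bv)$ is symmetric for every real $G$-invariant $v\in L^2$.

\section{Conjugacies and Moebius maps}

For a Hadamard manifold $X$, let $\pi\colon SX\to X$ be the projection and $\lambda$ the contact form. Let $v^\pm\in\partial X$ be the endpoints of the geodesic $\gamma_v$ tangent to $v$. The geodesic flow is the Reeb flow of $\lambda$, so a diffeomorphism preserving $\lambda$ conjugates geodesic flows.

\begin{prop}\label{sublinear}
Let $X,Y$ be Hadamard manifolds given by two bi-Lipschitz equivalent metrics on one manifold. Let $\phi\colon SX\to SY$ be a diffeomorphism which preserves $\lambda$ and commutes with $v\mapsto-v$. Assume that
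\[
d(\pi\phi v,\pi v)/d(o,\pi v)\to0\qquad\text{as }\pi v\to\infty .
\]
Then $f(v^+)=(\phi v)^+$ defines a Moebius homeomorphism $f\colon\partial X\to\partial Y$. Both $f$ and $f^{-1}$ preserve visible pairs, and the function $\tau$ in \eqref{moebius} satisfies
\begin{equation}\label{busemann}
b_{f\xi}(\pi\phi v)=b_\xi(\pi v)+\tau(\xi)\qquad\text{whenever }v^+=\xi .
\end{equation}
\end{prop}

\begin{proof}
The hypotheses also hold for $\phi^{-1}$. If $v^+=w^+$, then $d_Y(\gamma_{\phi v}(s),\gamma_{\phi w}(s))$ grows sublinearly as $s\to+\infty$. This function is convex, hence bounded for $s\ge0$. So $f$ is well defined, and it is bijective by symmetry. Restricting $\phi$ to $S_oX$ shows that $f$ is continuous, hence a homeomorphism. Also $f(v^-)=(\phi v)^-$, so visible pairs are preserved in both directions.

Busemann functions are $C^2$ \cite{HI77}. So $\nu_\xi=-\nabla b_\xi$ is a $C^1$ section of $SX$, and $\nu_\xi^*\lambda=-db_\xi$. Put $F_\xi=\pi\circ\phi\circ\nu_\xi$. Then $\phi\circ\nu_\xi=\nu_{f\xi}\circ F_\xi$. Pulling back $\lambda$ gives $d(b_{f\xi}\circ F_\xi)=db_\xi$. This proves \eqref{busemann} with the continuous function $\tau(\xi)=b_{f\xi}(F_\xi(o))$.

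If $\xi=v^+$ and $\eta=v^-$, we add the equations \eqref{busemann} for $v$ and $-v$ and use \eqref{base}. The result is
\begin{equation}\label{products}
2(f\xi|f\eta)_o=2(\xi|\eta)_o-\tau(\xi)-\tau(\eta).
\end{equation}

It remains to prove \eqref{products} for arbitrary pairs. By symmetry it suffices to prove the inequality $\le$ when $(\xi|\eta)_o<\infty$. Let $x_s$ be the ray from $o$ to $\eta$, and let $\eta_s=\nu_\xi(x_s)^-$. By \eqref{base},
\[
-2(\xi|\eta_s)_o=b_\xi(x_s)+b_{\eta_s}(x_s)\ge b_\xi(x_s)-s=b_\xi(x_s)+b_\eta(x_s)\ge-2(\xi|\eta)_o .
\]
The function $b_\xi(x_s)-s$ is convex, non-increasing and bounded below. So its derivative $-\cos\angle_{x_s}(\xi,\eta)-1$ tends to $0$, which means that $\angle_{x_s}(\eta_s,\eta)\to0$. Angles increase along the ray to $\eta$ \cite[II.9.8]{BH99}, so $\angle_o(\eta_s,\eta)\le\angle_{x_s}(\eta_s,\eta)$. Hence $\eta_s\to\eta$. Now apply \eqref{products} to the visible pairs $(\xi,\eta_s)$, and use lower semicontinuity in $Y$ and continuity of $\tau$.
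\end{proof}

We identify unit vectors with unit covectors. Write a covector on $\C$ as $p\,dz+\bar p\,d\bar z$. The unit cotangent bundle of $4V|dz|^2$ is $\{p\bar p=V\}$. Hamilton's equations for a real function $U$ are $\dot z=U_p$ and $\dot p=-U_z$.

\begin{lemma}\label{hamiltonian}
Let $V>0$ and $u$ be smooth on $[0,T]\times\C$ and solve \eqref{dVN}, with $V+|u|\le C\jz$. Put $g_t=4V(t,\cdot)|dz|^2$. Then the flow of the time-dependent Hamiltonian
\[
U=2\re\Big(\frac{Vp^2}{3\bar p}-up\Big)
\]
defines diffeomorphisms $\phi_t$ from the unit cotangent bundle of $g_0$ to that of $g_t$. They preserve $\lambda$ and commute with $p\mapsto-p$. If $(V,u)$ is symmetric, they commute with $G$. Along the flow, with $\theta=\arg p$,
\begin{equation}\label{motion}
\dot z=\tfrac13V\,(2e^{2i\theta}-e^{-4i\theta})-u,\qquad|\dot p|\le|p|\,(|V_z|+|u_z|+|u_{\bar z}|).
\end{equation}
\end{lemma}

\begin{proof}
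Put $Q=p\bar p-V$ and $\tilde U=2\re(p^3/3-up)$. Then $U-\tilde U$ is a smooth multiple of $Q$ on $\{p\ne0\}$. So on $\{Q=0\}$ the derivative of $Q$ along the flow can be computed with $\tilde U$. We have
\[
\tilde U_p=p^2-u,\qquad \tilde U_z=-u_zp-\overline{u_{\bar z}}\,\bar p .
\]
Therefore, on $\{Q=0\}$,
\[
\frac{dQ}{dt}=-\partial_tV-2\re(\bar p\,\tilde U_z+V_z\tilde U_p)
=-\partial_tV+2\re(Vu)_z-2\re\big((V_z-u_{\bar z})p^2\big)=0 .
\]
Thus the flow carries unit covectors of $g_0$ to unit covectors of $g_t$.

The formulas \eqref{motion} follow by differentiating $U$. They give $|\dot z|\le C\jz$, and $|p|=\sqrt V$ along the trajectories in question. So these trajectories exist on all of $[0,T]$, forwards and backwards.

The flow preserves $\lambda$ because $U$ is homogeneous of degree one in $p$. It commutes with the anti-symplectic map $p\mapsto-p$ because $U$ is odd. In the symmetric case $U$ is invariant under $(z,p)\mapsto(\omega z,\bar\omega p)$ and $(z,p)\mapsto(\bar z,\bar p)$.
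\end{proof}

\section{Proof of Theorem \ref{planes}}

Put $a=\alpha/2\pi\in(0,\frac12)$. Choose $\delta$ with
\[
\tfrac12(1-2a)<\delta<1-2a ,
\]
in such a way that none of the numbers $\mu_j=2a-j\delta$, $j\ge0$, equals $0$ or $-1$.

\subsection{The initial metric}

Define
\[
V_0=\jz^{2a}\exp(a\jz^{-\delta}).
\]
Then $V_0\in S^{2a}$ and $1/V_0\in S^{-2a}$. With $s=|z|^2$ and $\kappa=\delta/2<\frac12$, we compute
\begin{equation}\label{K0}
\Delta\log V_0=\frac{4a}{(1+s)^2}\Big(1+\frac{\kappa(\kappa s-1)}{(1+s)^\kappa}\Big)\ge a\delta^2\jz^{-2-\delta}.
\end{equation}
The exponential factor is there to produce this slow decay.

Write $V_0=\Phi(s)$, and put
\[
\Psi(s)=\int_0^1r\,\Phi'(rs)\,dr,\qquad u_0=\bar z^2\Psi(s).
\]
Since $2\Psi+s\Psi'=\Phi'$, we have $(u_0)_{\bar z}=(V_0)_z$. Differentiating under the integral shows that $u_0\in S^{2a}$, and that as $s\to\infty$
\[
\Psi\sim\frac a{a+1}s^{a-1},\qquad\Psi'\sim\frac{a(a-1)}{a+1}s^{a-2}.
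\]
The pair $(V_0,u_0)$ is symmetric, and
\begin{equation}\label{V1}
V_1:=2\re(V_0u_0)_z=2(\Phi\Psi)'(s)\re z^3=(c_a+o(1))\,|z|^{4a-1}\cos(3\arg z),
\end{equation}
where $c_a=2a(2a-1)/(a+1)\ne0$.

\subsection{The deformation}

\begin{prop}\label{solution}
For some $T>0$ there is a smooth symmetric solution $(V,u)$ of \eqref{dVN} on $[0,T]\times\C$ such that:
\begin{enumerate}
\item $V(t)-V_0$ and $u(t)-u_0$ lie in $S^{2a-\delta}$, and each of their seminorms is $O(t)$;
\item for each $t$, as $z\to\infty$,
\[
V(t,z)=V_0(z)+t\,c_a|z|^{4a-1}\cos(3\arg z)+o(|z|^{4a-1}).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $m\ge1$ be the largest integer with $\mu_m>-1$. Then $\mu_{m+1}<-1$. We define symmetric pairs $(V_j,u_j)$ in $S^{\mu_j}$, for $j\le m$, by
\[
(j+1)V_{j+1}=\sum_{i+l=j}2\re(V_iu_l)_z,\qquad(u_{j+1})_{\bar z}=(V_{j+1})_z .
\]
The sum lies in $S^{4a-j\delta-1}$, which is contained in $S^{\mu_{j+1}}$ because $\delta<1-2a$. The second equation is solved by Lemma \ref{cauchy}, followed by averaging over $G$.

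Put $V^\flat=\sum_{j\le m}t^jV_j$ and $u^\flat=\sum_{j\le m}t^ju_j$. The error
\[
E=2\re(V^\flat u^\flat)_z-\partial_tV^\flat=\sum_{i,l\le m,\ i+l\ge m}2t^{i+l}\re(V_iu_l)_z
\]
is a polynomial in $t$ with coefficients in $S^{\mu_{m+1}}\subset\HH^\infty$. The pair $V=V^\flat+v$, $u=u^\flat+Bv$ solves \eqref{dVN} provided that
\begin{equation}\label{remainder}
\partial_tv=N(t,v):=E+2\re\,(V^\flat Bv+u^\flat v+vBv)_z .
\end{equation}
By Proposition \ref{existence}, this equation has a real $G$-invariant solution with $v(0)=0$ which is smooth in $t\in[0,T]$ with values in every $\HH^s$. So $v$ and $Bv$ are $O(t)$ in $S^{-1}\subset S^{\mu_1}$, which proves (1). Statement (2) follows from \eqref{V1}, since both $\mu_2$ and $-1$ are less than $4a-1$.
\end{proof}

\subsection{Curvature, conjugacy and non-isometry}

Write $V(t)=V_0(1+e_t)$. By Proposition \ref{solution}(1), $e_t$ is $O(t)$ in $S^{-\delta}$. After decreasing $T$ we have $|e_t|\le\frac12$ and
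\[
|\Delta\log(1+e_t)|\le\tfrac12a\delta^2\jz^{-2-\delta}.
\]
The metrics $g_t=4V(t)|dz|^2$ are then complete and bi-Lipschitz equivalent to $g_0$. By \eqref{K0}, their curvature $K=-\Delta\log V/8V$ is strictly negative, and it is clearly bounded. The total curvature is
\[
-\frac12\int\Delta\log V\,dx=-\frac12\lim_{r\to\infty}\int_{|z|=r}\partial_r\log V=-2\pi a=-\alpha .
\]

Since $V+|u|\le C\jz^{2a}$, Lemma \ref{hamiltonian} gives the maps $\phi_t$ of statement (1). By \eqref{motion}, a trajectory starting over $z$ has Euclidean length $O(\jz^{2a})$. Hence
\begin{equation}\label{displacement}
d(\pi\phi_tv,\pi v)\le C\jz^{3a}\qquad\text{for }\pi v=z .
\end{equation}
Take $o=0$. The distance $d(o,z)$ is comparable to $|z|^{1+a}$ for $|z|\ge1$, and $3a<1+a$. So Proposition \ref{sublinear} applies and proves statement (2).

Suppose now that $X_t$ and $X_{t'}$ are isometric. An isometry is a conformal or anti-conformal automorphism of $\C$, and $z\mapsto\bar z$ is an isometry of both surfaces. So we may assume that
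\[
V(t,z)=|\beta|^2\,V(t',\beta z+\beta')
\]
for some $\beta\ne0$ and $\beta'$. Comparing leading terms gives $|\beta|=1$. Since $V_0$ is radial,
\[
V_0(\beta z+\beta')-V_0(z)=O(|z|^{2a-1})=o(|z|^{4a-1}).
\]
Proposition \ref{solution}(2) now gives $t\cos3\theta=t'\cos(3\theta+3\arg\beta)$ for all $\theta$. Hence $t=t'$.

\subsection{There is no roughly isometric extension}

Statement (3) follows from Lemma \ref{rough} and the next lemma, in which $\iota$ is the map \eqref{iota} associated with $f=f_t$.

\begin{lemma}\label{far}
Fix $t>0$. Then $\inf_{y\in X_t}\|\iota z-\iota y\|\to\infty$ as $z\to\infty$ in $X_0$.
\end{lemma}

\begin{proof}
Otherwise there are $z_n\to\infty$ and $y_n\in X_t$ with $\|\iota z_n-\iota y_n\|\le C$. For $v\in S_{z_n}X_0$, put $y_v=\pi\phi_tv$ and $\xi=v^+$. By \eqref{busemann},
\begin{equation}\label{close}
|b_{f\xi}(y_n)-b_{f\xi}(y_v)|\le C .
\end{equation}
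The function $b_{f\xi}$ is convex, with gradient $-\phi_tv$ at $y_v$. Applying \eqref{close} to $v$ and to $-v$ therefore gives
\begin{equation}\label{normal}
|\langle\phi_tv,\exp_{y_v}^{-1}y_n\rangle|\le C .
\end{equation}
Next choose $v'\in S_{z_n}X_0$ so that, for $\xi'=v'^+$, we have $b_{f\xi'}(y_v)-b_{f\xi'}(y_n)=d(y_v,y_n)$. By \eqref{close} for $v'$ and by \eqref{displacement},
\begin{equation}\label{bounded}
d(y_v,y_n)\le C+d(y_v,y_{v'})=O(|z_n|^{3a}).
\end{equation}

Use the coordinate $\zeta=(z-z_n)/V_0(z_n)$, and divide lengths by $2V_0(z_n)^{3/2}$. This factor is comparable to $|z_n|^{3a}$. As $V_0(z_n)=o(|z_n|)$, the rescaled metrics $g_t$ converge smoothly on compact sets to $|d\zeta|^2$. By \eqref{bounded}, after passing to a subsequence, $\zeta(y_n)\to\zeta_\infty$. We may also assume that $u_0(z_n)/V_0(z_n)\to\beta$.

Let $v$ correspond to the covector with $\arg p=\theta$. By \eqref{motion} and Proposition \ref{solution}(1), the argument of $p$ along its trajectory tends to $\theta$, and
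\[
\zeta(y_v)\to\zeta_\theta=t\Big(\tfrac13(2e^{2i\theta}-e^{-4i\theta})-\beta\Big).
\]
The rescaled form of \eqref{normal} gives $\re\big(e^{i\theta}(\zeta_\infty-\zeta_\theta)\big)=0$. That is,
\[
\tfrac t3\cos3\theta=\re\big(e^{i\theta}(\zeta_\infty+t\beta)\big)\qquad\text{for all }\theta ,
\]
which is impossible.
\end{proof}

This completes the proof of Theorem \ref{planes}.\qed

\section{Proof of Theorem \ref{buildings}}

\subsection{Construction of the spaces}

The group $G$ acts on $X_t$ by isometries. Its three mirrors are geodesics through $o$, and the convex sector
\[
P_t=\{0\le\arg z\le\pi/3\}\subset X_t
\]
is a fundamental domain. Fix a projective plane of finite order $q$. Take one copy of $P_t$, called a \emph{chamber}, for each of its flags. Glue two chambers along the ray $\arg z=0$ if their flags share a point, and along the ray $\arg z=\pi/3$ if they share a line. Let $\XX_t$ be the resulting proper length space. The vertices of all the chambers become a single point $o$.

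The six flags of a triangle give a copy of $X_t$, called an \emph{apartment}. We use two standard properties of buildings \cite{AB08}. Any two chambers lie in a common apartment. Moreover, if $\sigma$ is a chamber of an apartment $A$, there is a type-preserving retraction $r$ onto $A$ which is an isomorphism on every apartment containing $\sigma$.

The following argument is the usual one of Bruhat and Tits. The retraction $r$ is isometric on chambers, so it does not increase lengths. Hence apartments are isometrically embedded, and $r$ preserves distances from points of $\sigma$. Given $x,y,w\in\XX_t$, take an apartment containing $x,y$ and a chamber $\sigma$ in it containing their midpoint $x'$. The CAT(0) inequality in that apartment, applied to $x,y,r(w)$, gives
\[
d(w,x')^2\le\tfrac12d(w,x)^2+\tfrac12d(w,y)^2-\tfrac14d(x,y)^2 .
\]
So $\XX_t$ is CAT(0). Each segment lies in an apartment, so $\XX_t$ is geodesically complete. A flat half-plane would contain an open subset of a chamber, which is impossible as $K<0$.

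The interiors of the chambers are the components of the set of manifold points of $\XX_t$. So an isometry $\XX_t\to\XX_{t'}$ fixes $o$ and restricts to an isometry between chambers. By reflection this gives an isometry $X_t\to X_{t'}$. Hence $t=t'$.

\subsection{The boundary map}

Since $\phi_t$ commutes with $G$, the map $f_t$ is $G$-equivariant and $\tau$ is $G$-invariant. A vector tangent to a mirror is fixed by the corresponding reflection. So it stays tangent to that mirror, with the same direction, throughout the isotopy $\phi_t$. Hence $f_t$ fixes the six endpoints of the mirrors, and preserves each arc between them.

Every ray from $o$ in $\XX_t$ lies in a chamber. Applying $f_t$ and $\tau$ in each chamber therefore defines a homeomorphism $\partial\XX_0\to\partial\XX_t$ and a continuous function on $\partial\XX_0$. On each apartment these agree with $f_t$ and $\tau$. Any two boundary points lie in the boundary of an apartment, where their Gromov product at $o$ can be computed. So \eqref{moebius} holds.

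Suppose that $t>0$ and that a $(1,C)$-quasi-isometry $F$ extends this map. By Lemma \ref{rough}, $\|\iota x-\iota Fx\|$ is bounded. For each $x$, choose a triangle whose apartments in $\XX_0$ and $\XX_t$ contain $x$ and $Fx$. Restricting both functions to the boundary of this apartment and letting $x\to\infty$, we contradict Lemma \ref{far}. This proves (3).

\subsection{Visibility}

The Tits length of the ideal arc of $P_t$ is $\lim_{r\to\infty}L(r)/r$, where $L(r)$ is the length of the circular arc of radius $r$ about $o$ in $P_t$ \cite[\S4]{BGS85}. By Gauss--Bonnet it equals
\[
\ell=\frac\pi3+\int_{P_t}|K|=\frac\pi3(1+a).
\]
Two boundary points of an apartment are visible if their Tits distance in that apartment exceeds $\pi$ \cite[II.9.21]{BH99}. Points in the arcs of opposite chambers are at distance $3\ell-|s-s'|$, where $s,s'\in[0,\ell]$ are their positions along the arcs. So they are visible if
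\begin{equation}\label{visible}
|s-s'|<3\ell-\pi=\frac{3a}{1+a}\,\ell .
\end{equation}

There are $(q+1)(q^2+q+1)$ chambers, and all but $2q^2+2q+1$ of them are opposite to a given one. If $q\ge2k$, then any $k$ chambers have a common opposite chamber. If also $a>1/5$, then by \eqref{visible} the midpoint of its arc is visible from every point of the $k$ given arcs. This proves (1).

As $q\to\infty$, the proportion of pairs of chambers that are opposite tends to $1$. As $a\to\frac12$, the proportion of pairs $(s,s')$ satisfying \eqref{visible} tends to $1$. Taking $q$ large and $a$ close to $\frac12$ proves (2).\qed

\section{An application to injective hulls}

Corollary \ref{hulls} follows from the next proposition. For Gromov product spaces it is due to Biswas \cite{Bis24}. We need it when $\rho_o$ may vanish off the diagonal.

\begin{prop}
Let $X,Y$ be proper, geodesically complete CAT(0) spaces. If there is a Moebius homeomorphism $\partial X\to\partial Y$, then $E(X)$ and $E(Y)$ are isometric.
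\end{prop}

\begin{proof}
Let $M=\iota X\cup\iota Y\subset C(\partial X)$. By \eqref{base} and \eqref{moebius}, every $h\in M$ satisfies
\[
h(\xi)+h(\eta)\ge-2(\xi|\eta)_o .
\]
By geodesic completeness, for each $\xi$ there is an $\eta$ giving equality. If $\eta$ gives equality for $h'$, then $h'(\xi)-h(\xi)\le h(\eta)-h'(\eta)$. Therefore
\[
\|h-h'\|=\max(h-h')\qquad\text{for all }h,h'\in M .
\]

Let $x_s$ be the ray from $o$ to $\xi$. The function $s\mapsto b_\eta(x_s)+s$ is convex and non-decreasing. It vanishes identically if $\eta=\xi$, and otherwise tends to $\infty$. By compactness of $\partial X$ and continuity of $h$,
\[
\|h-\iota x_s\|-s=\max_\eta\big(h(\eta)-b_\eta(x_s)-s\big)\longrightarrow h(\xi).
\]
It follows that
\[
\|h-h'\|=\sup_{x\in X}\big(\|h-\iota x\|-\|h'-\iota x\|\big)\qquad\text{for all }h,h'\in M .
\]
Taking $h\in\iota X$ shows that the function $x\mapsto\|h'-\iota x\|$ belongs to $E(X)$. The general case shows that this defines an isometric embedding $M\to E(X)$ which extends the canonical embedding of $X$. So $E(X)$ is isometric to $E(M)$. By symmetry, so is $E(Y)$.
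\end{proof}

\appendix

\section{The Cauchy transform of a symbol}

\begin{lemma}\label{cauchy}
Let $0<|\mu|<1$ and $h\in S^{\mu-1}$. Then there is $u\in S^\mu$ with $u_{\bar z}=h$.
\end{lemma}

\begin{proof}
Put
\[
u(z)=\frac1\pi\int\frac{h(w)}{z-w}\,dA(w)\quad\text{if }\mu<0,\qquad
u(z)=\frac1\pi\int\frac{z\,h(w)}{w(z-w)}\,dA(w)\quad\text{if }\mu>0 .
\]
The second kernel is $(z-w)^{-1}+w^{-1}$, so $u_{\bar z}=h$ in both cases. Split the integral into the regions $|w|<|z|/2$, $|z|/2\le|w|\le2|z|$ and $|w|>2|z|$. For $|z|\ge1$, each contributes $O(|z|^\mu)$. Interior estimates for $\partial_{\bar z}$ on the disc of radius $\jz/2$ about $z$ give the bounds on derivatives.
\end{proof}

\section{The remainder equation}

We solve \eqref{remainder} by the standard energy method, for $0\le t\le1$ and real $v$. Write
\begin{equation}\label{N}
N(t,v)=E+W\,Av+2\re(h\,v_z)+2\re(V^\flat_z\,Bv+u^\flat_z\,v),
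\end{equation}
where $W=V^\flat+v$, $h=u^\flat+Bv$ and $Av=2\re(Bv)_z$. The operator $A$ is the Fourier multiplier $i\re(\zeta^3)/|\zeta|^2$. It is real and skew-adjoint, and its symbol is globally Lipschitz.

We have $V^\flat,u^\flat\in S^{2a}\subset S^1$. So by Section \ref{spaces}, for $s\ge4$ the map $N$ is a continuous quadratic polynomial from $\HH^{s+1}$ to $\HH^s$, depending polynomially on $t$. It preserves real $G$-invariant functions.

Let $L$ be the self-adjoint operator associated with the quadratic form $\|v\|_1^2$, namely
\[
L=1-\operatorname{div}(\jz^2\nabla)=1-\partial_1^2-\partial_2^2-D^2-R^2-2D .
\]
After rescaling, $L$ is uniformly elliptic on the discs of radius $\jz/2$ about $z$, with uniformly bounded coefficients. Interior estimates on a cover by such discs of bounded multiplicity show that the domain of $L^k$ is $\HH^{2k}$, and that $\|L^kv\|_{L^2}$ is equivalent to $\|v\|_{2k}$. Also $L$ commutes with $G$.

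\begin{lemma}\label{energy}
For $k\ge4$ and real $v\in\HH^\infty$,
\[
|\langle L^kN(t,v),L^kv\rangle_{L^2}|\le C_k\,(1+\|v\|_{2k-2})\,(1+\|v\|_{2k}^2).
\]
\end{lemma}

\begin{proof}
Put $s=2k$ and $y=L^kv$. The operator $L^k$ is a polynomial of degree $s$ in the fields $\Gamma$. The commutator $[\Gamma,\partial_j]$ has constant coefficients, and $[\Gamma,B]$ is a multiple of $B$. So Leibniz's rule gives
\[
L^kN=L^kE+W\,Ay+2\re(h\,y_z)+\mathcal R .
\]
Here $\mathcal R$ is a finite sum of terms of the following kinds, with $B',B''\in\{1,B,\bar B\}$:
\begin{enumerate}
\item an element of $S^1$ times $\partial_jB'\Gamma^Iv$, with $|I|\le s-1$;
\item an element of $S^0$ times $B'\Gamma^Iv$, with $|I|\le s$;
\item a constant times $(B''\Gamma^Jv)(\partial_jB'\Gamma^Iv)$, with $|I|\le s-1$ and $|I|+|J|\le s$.
\end{enumerate}
Terms of the first two kinds have $L^2$ norm at most $C\|v\|_s$. In a term of the third kind, both factors carry at most $s$ derivatives, and one carries at most $k$. By \eqref{sobolev}, that factor is bounded by $C\|v\|_{k+2}\le C\|v\|_{s-2}$. Hence
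\[
\|\mathcal R\|_{L^2}\le C(1+\|v\|_{s-2})\|v\|_s .
\]

Integration by parts bounds $|\langle2\re(h\,y_z),y\rangle|$ by $C\|\nabla h\|_\infty\|y\|_{L^2}^2$, and $\|\nabla h\|_\infty\le C(1+\|v\|_3)$.

It remains to estimate $\langle WAy,y\rangle$. For real $w$ in the ordinary Sobolev space $H^3$, skew-adjointness gives $2\langle wAy,y\rangle=\langle[w,A]y,y\rangle$. Since the symbol of $A$ is Lipschitz, Young's inequality on the Fourier side gives
\[
|\langle wAy,y\rangle|\le C\,\big\||\zeta|\,\hat w\big\|_{L^1}\|y\|_{L^2}^2 .
\]
For $w=v$ we have $\||\zeta|\hat w\|_{L^1}\le C\|v\|_3$. Decompose $V^\flat=\sum_{j\ge0}w_j$ by a smooth dyadic partition of unity, with $\jz$ comparable to $2^j$ on the support of $w_j$. By scaling, $\||\zeta|\hat w_j\|_{L^1}\le C2^{(2a-1)j}$. This is summable because $a<\frac12$. Adding the estimates proves the lemma.
\end{proof}

\begin{prop}\label{existence}
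For some $T>0$, equation \eqref{remainder} has a real $G$-invariant solution with $v(0)=0$ which lies in $C^\infty([0,T];\HH^s)$ for every $s$.
\end{prop}

\begin{proof}
Let $\Pi_n$ be the spectral projection of $L$ for the interval $[0,n]$. On its range all the norms $\|\cdot\|_s$ are equivalent. So
\[
\partial_tv_n=\Pi_nN(t,v_n),\qquad v_n(0)=0
\]
is a locally Lipschitz ordinary differential equation on the real $G$-invariant part of that range. As $\Pi_n$ commutes with $L$,
\[
\frac d{dt}\|L^kv_n\|_{L^2}^2=2\langle L^kN(t,v_n),L^kv_n\rangle .
\]
Lemma \ref{energy} with $k=4$ gives a time $T>0$, independent of $n$, on which $v_n$ exists and $\|v_n\|_8$ is uniformly bounded. Induction on $k$ and Gronwall's inequality bound every $\|v_n\|_{2k}$ on the same interval. The equation then bounds every $\|\partial_tv_n\|_{2k}$.

By Arzel\`a--Ascoli, a subsequence converges to a function $v$, uniformly in $t$ and smoothly on compact subsets of $\C$. For each $t$ the convergence is also weak in every $\HH^s$. So $Bv_n(t)\to Bv(t)$ weakly, and smoothly on compact sets. By \eqref{N}, $N(t,v_n(t))\to N(t,v(t))$ weakly in $L^2$. Since $\Pi_n\to1$ strongly,
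\[
v(t)=\int_0^tN(t',v(t'))\,dt' .
\]
The limit is Lipschitz in $t$ with values in every $\HH^s$. The equation then shows that it is smooth in $t$.
\end{proof}

\end{document}
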